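\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}\,}
\renewcommand{\Re}{{\rm Re}\,}
\def\d{\partial}
\allowdisplaybreaks

\title{\Large\bfseries\textsc{On the change of time function for \\ $L^2$ well-posed hyperbolic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We show that the $L^2$ well-posedness of a first order hyperbolic system with variable coefficients depends on the choice of the time variable. This happens already for polynomial coefficients. With smooth coefficients and a log-Lipschitz symmetrizer, the energy estimate may hold for exactly one family of parallel space-like hyperplanes. We also determine what survives a change of time, for all systems with Lipschitz coefficients and with no assumption on symmetrizers. The weighted space-time estimate is invariant, and it implies existence and propagation inside the sharp cones. A change of the initial surface costs less than a quarter of a derivative, and the number $1/4$ is optimal.}

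\paragraph*{2020 Mathematics Subject Classification:}{\small 35L45 (primary); 35B45, 35B30 (secondary).}

\paragraph*{Keywords:}{\small hyperbolic systems, energy estimates, time functions, symmetrizers, finite speed of propagation, loss of derivatives.}

\section{Introduction}

This paper deals with the role of the time variable in the Cauchy problem for $m\times m$ first order systems
\begin{equation}\label{def:L}
Lu\,=\,\d_tu\,+\,\sum_{j=1}^nA_j(t,x)\,\d_ju\,.
\end{equation}
Suppose that the problem is well-posed in $L^2$ when the data are given on the hyperplanes $t={\rm const}$. Does it remain so when the data are given on other space-like hyperplanes?

Ivri\u{\i} and Petkov \cite{IP} showed that an $L^2$ estimate forces the existence of a bounded microlocal symmetrizer. For constant coefficients this condition is also sufficient, and it holds for every direction of the hyperbolicity cone as soon as it holds for one (see \cite{Str} and Section 4 of \cite{M14}). The answer is then positive, as it is for the symmetric systems of Friedrichs \cite{Fr}.

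For variable coefficients, the standard approach is to impose a regularity condition on the symmetrizer and to prove that this \emph{hypothesis} is invariant. M\'etivier \cite{M14} did so for Lipschitz symmetrizers: if the coefficients are in $W^{2,\infty}$, the problem is then well-posed in $L^2$ on every space-like hyperplane. Colombini, Del Santo, Fanelli and M\'etivier \cite{CDFM} considered log-Lipschitz coefficients and symmetrizers, the latter being smooth in the frequency variable. They proved estimates with a loss of derivatives, which is unavoidable by \cite{CM}, and they derived local existence and uniqueness from the invariance of their assumptions. The precise description of domains of dependence in \cite{JMR} and \cite{Rauch} also applies to symmetrizable systems.

These conditions are only sufficient, and other classes of $L^2$ well-posed systems are known (see \cite{MN}, \cite{Nish}). Much less is understood about the consequences of the estimate itself. McIntosh and Morris \cite{MM} proved that a time independent system which generates a group has finite propagation speed, with a bound involving the constant of the estimate. To our knowledge, it was not known whether the energy estimate is invariant under a change of time. Nor was it known whether it follows from the weighted space-time estimate, a question which is familiar for boundary value problems (see \cite{M17}).

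\medbreak
We answer both questions in the negative. Theorem \ref{t:poly} gives an explicit system with polynomial coefficients which satisfies the energy estimate for the time functions $t-cx_1$, $0<|c|\leq1/2$, but not for $t$. Theorem \ref{t:single} gives a system with smooth coefficients which satisfies it for $t$ and for no other family of parallel space-like hyperplanes. This second system has a symmetrizer with any prescribed modulus of continuity weaker than Lipschitz. Hence the invariance result of \cite{M14} is sharp, and invariance fails within the class of \cite{CDFM}.

On the positive side, we prove that the weighted estimate \emph{is} invariant, for every system with Lipschitz coefficients (Theorem \ref{t:inv}). By itself, it implies existence and the sharp bound on supports. It also implies that a change of initial surface costs $\sigma$ derivatives, for some $\sigma<1/4$ (Theorem \ref{t:quarter}). No smaller number can replace $1/4$ (Theorem \ref{t:sharp}).

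The idea behind the counterexamples can be seen on the model
$$
(\d_t+\d_x)v\,=\,\frac{t}{t^2+r^2}\,w\,,\qquad(\d_t-\d_x)w\,=\,0\,,\qquad 0<r\ll1\,.
$$
The wave $v$ picks up a truncated Hilbert transform of $w$. If it starts from $t=0$, it sees only one half of the kernel, and it is amplified by $\log(1/r)$. If it starts from a tilted line, the truncation produces operators of Hardy type, which are bounded uniformly in $r$. We prove a general estimate of this kind for odd potentials. The main work is then to produce such singular potentials, with control at all frequencies, from regular \emph{first order} terms. In the polynomial example they come from the ground state of a harmonic oscillator, in the spirit of the counterexample of \cite{M14}. In the other two they come from resonant oscillations in time, an idea which goes back to \cite{CDGS}.

\medbreak
The paper is organized as follows. Section \ref{s:results} contains the definitions and the statements. Section \ref{s:tools} recalls some classical facts and proves the estimate for odd potentials. The positive results are proved in Section \ref{s:inv}, and the counterexamples are constructed in Section \ref{s:ex}.

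\subsection*{Notations}
We write $z=(t,x)\in\R^{1+n}$ and $\zeta=(\tau,\xi)$. The operators $\nabla$, $\Delta$ and $D=-i\nabla$ act in $x$ only. We denote by $v\cdot w$ the hermitian product, by $|\cdot|$ the euclidean norm and the associated matrix norm, and by $\|\cdot\|$ the $L^2$ norm. We set $\Re V=(V+V^*)/2$ and $\lan\mu\ran=(1+\mu^2)^{1/2}$. Finally, $\mc C^\infty_b$ is the space of smooth functions which are bounded together with all their derivatives.

\section{Basic definitions and main results}\label{s:results}

\subsection{Time functions and a priori estimates}

Let $L(z,\zeta)=\tau I+\sum_j\xi_jA_j(z)$. The operator $L$ is \emph{hyperbolic} if this matrix has real eigenvalues for all real $\zeta$. We then call $\lambda(z,\zeta)$ the smallest one, so that $\{\zeta:\lambda(z,\zeta)>0\}$ is the hyperbolicity cone at $z$.

\begin{defin}
A real Lipschitz function $\psi$ on $\R^{1+n}$ is \emph{causal} if $\lambda(z,d\psi(z))\geq0$ almost everywhere. We call $\phi$ a \emph{time function} if $\phi-\delta t$ is causal for some $\delta>0$.
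\end{defin}

For $\phi=t-\nu\cdot x$, let $\|u\|_{\phi=s}$ be the $L^2(\R^n)$ norm of $x\mapsto u(s+\nu\cdot x,x)$.

\begin{defin}
The operator $L$ satisfies the \emph{energy estimate} for $\phi=t-\nu\cdot x$ if there are $C,\g_0\geq0$ such that, for all $u\in\mc C^\infty_0(\R^{1+n})$ and all $s_1\leq s_2$,
$$
\|u\|_{\phi=s_2}\,\leq\,C\,e^{\g_0(s_2-s_1)}\left(\|u\|_{\phi=s_1}+\int_{s_1}^{s_2}\|Lu\|_{\phi=s}\,ds\right).\leqno(E_\phi)
$$
It satisfies the \emph{weighted estimate} for a function $\phi$ if there are $K,\g_0>0$ such that, for all $u\in\mc C^\infty_0(\R^{1+n})$ and all $\g\geq\g_0$,
$$
\g\,\|e^{-\g\phi}u\|\,\leq\,K\,\|e^{-\g\phi}Lu\|\,.\leqno(W_\phi)
$$
\end{defin}

By Young's inequality, $(E_\phi)$ implies $(W_\phi)$. Neither property is affected by a bounded term of order $0$, which is why none appears in \eqref{def:L}.

\subsection{Invariance results}

Our first result shows that the weighted estimate belongs to the operator and its field of cones, rather than to a choice of time.

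\begin{thm}\label{t:inv}
Let $A_j\in W^{1,\infty}(\R^{1+n})$, and assume $(W_t)$ with constant $K$. Then $L$ is hyperbolic, and there is $\g_1>0$ such that the following holds for all $\g\geq\g_1$ and all causal $\psi$.
\begin{itemize}
\item[(i)] For all $u\in\mc C^\infty_0(\R^{1+n})$,
\begin{equation}\label{est:causal}
\g\,\|e^{-\g t-\psi}u\|\,\leq\,2K\,\|e^{-\g t-\psi}Lu\|\,.
\end{equation}
In particular, $(W_\phi)$ holds for every time function $\phi$.
\item[(ii)] For every $f\in e^{\g t}L^2$ there is a unique $u\in e^{\g t}L^2$ such that $Lu=f$. If $f$ vanishes on $\{\psi<0\}$, then so does $u$.
\end{itemize}
\end{thm}

The bound on the support in (ii) depends only on the characteristic cones, and not on $K$.

Next we consider traces and Cauchy data. We identify a graph $\{t=\ell(x)\}$ with $\R^n$.

\begin{thm}\label{t:quarter}
Let $L$ be as in Theorem \ref{t:inv}, and let $\phi=t-\ell(x)$ be a time function with $\nabla\ell\in W^{1,\infty}$. Set $\Sigma=\{\phi=0\}$. There is $\sigma\in\,]0,1/4[\,$ with the following properties.
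\begin{itemize}
\item[(i)] If $u$ and $Lu$ belong to $L^2(\R^{1+n})$, then $\|u_{|\Sigma}\|_{H^{-\sigma}}\leq C\,(\|u\|+\|Lu\|)$.
\item[(ii)] For $\g$ large, $u_0\in H^\sigma$ and $f\in e^{\g\phi}L^2(\{\phi>0\})$, the problem $Lu=f$, $u_{|\Sigma}=u_0$ has a unique solution in $e^{\g\phi}L^2(\{\phi>0\})$, which depends continuously on $(u_0,f)$.
\end{itemize}
\end{thm}

\begin{rem}
For Lipschitz coefficients, the a priori estimate $(E_t)$ gives $L^2$ well-posedness in the usual sense. Indeed, (ii) provides solutions for a dense set of data, and Friedrichs mollifiers in $x$ show that they are continuous with values in $L^2$ and satisfy $(E_t)$.
\end{rem}

\subsection{Non-invariance of the energy estimate}

In $\R^{1+3}$, set $a=\d_2+x_2D_3$, $a^*=-\d_2+x_2D_3$ and
$$
M=\begin{pmatrix}a^*&a&0\\0&t^2D_3&a^*\\0&a&-t^2D_3\end{pmatrix},\qquad F=\begin{pmatrix}0\\a^*\\0\end{pmatrix}.
$$
For $u=(v,p,w)$ with values in $\mathbb C^3\times\mathbb C^3\times\mathbb C$, let
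\begin{equation}\label{eq:poly}
Lu=\Bigl((\d_t+\d_1)v+it\,(Mp+Fw)\,,\ \ (\d_t-\d_1)p+it\,M^*v\,,\ \ (\d_t-\d_1)w\Bigr),
\end{equation}
where $M^*$ is the formal adjoint of $M$. This is a $7\times7$ system of the form \eqref{def:L}, whose coefficients are polynomials of degree at most $3$. Its symbol is block triangular with hermitian diagonal blocks. So it is hyperbolic, and $t-cx_1$ is a time function for $|c|<1$.

\begin{thm}\label{t:poly}
The system \eqref{eq:poly} satisfies $(E_{t-cx_1})$, with $\g_0=0$, for every $c$ such that $0<|c|\leq1/2$. It does not satisfy $(E_t)$.
\end{thm}

In this example the bad direction is the exceptional one. The opposite situation also occurs.

\begin{thm}\label{t:single}
Let $\omega$ be positive and nondecreasing on $]0,+\infty[\,$, with $\omega(r)/r\to+\infty$ as $r\to0$. There is a $14\times14$ system \eqref{def:L} in $\R^{1+3}$, with coefficients in $\mc C^\infty_b$, such that:
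\begin{itemize}
\item[(i)] there is a bounded, uniformly positive definite matrix $S(z)$ for which all the $SA_j$ are hermitian and $|S(z)-S(z')|\leq C\,\omega(|z-z'|)$;
\item[(ii)] $t-\nu\cdot x$ is a time function if and only if $|\nu|<1/2$;
\item[(iii)] for $|\nu|<1/2$, the estimate $(E_{t-\nu\cdot x})$ holds if and only if $\nu=0$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] By Theorem \ref{t:inv}, this system satisfies $(W_{t-\nu\cdot x})$ for all $|\nu|<1/2$. Thus the weighted estimate does not imply the energy estimate, even for smooth coefficients and in the absence of a boundary.
\item[(ii)] If $S$ were Lipschitz, integration by parts would give the energy estimate for all $|\nu|<1/2$. The choice $\omega(r)=r\log(1+1/r)$ yields a system which meets all the hypotheses of \cite{CDFM}.
\end{itemize}
\end{rem}

Finally, the exponent in Theorem \ref{t:quarter} cannot be improved, even if one starts from an $L^2$ well-posed problem.

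\begin{thm}\label{t:sharp}
Let $0<\sigma<1/4$. There is a $4\times4$ hyperbolic system \eqref{def:L} in $\R^{1+3}$, with coefficients in $W^{1,\infty}$, such that:
\begin{itemize}
\item[(i)] for $0<|c|\leq1/2$, $t-cx_1$ is a time function and $(E_{t-cx_1})$ holds;
\item[(ii)] for some $u_0\in H^\sigma(\R^3)$, the problem $Lu=0$, $u_{|t=0}=u_0$ has no solution in $L^2(\,]0,1[\,\times\R^3)$.
\end{itemize}
\end{thm}

\section{Tools}\label{s:tools}

\subsection{Hyperbolic symbols and commutators}

We use three classical facts.
\begin{itemize}
\item[\bf(F1)] If the $A_j$ are bounded and continuous and $(W_t)$ holds, then $L$ has a bounded microlocal symmetrizer (\cite{IP}; Proposition 1.3 of \cite{M14}). In particular $L$ is hyperbolic, and $|e^{iL(z,\zeta)}|\leq C$ for all $z$ and all real $\zeta$.
\item[\bf(F2)] If $L$ is hyperbolic, then $\lambda(z,\cdot)$ is concave. If $\lambda(z,\theta)>0$, then $L(z,\theta)^{-1}L(z,\zeta)$ has real eigenvalues for all real $\zeta$ (G{\aa}rding \cite{Ga}). Consequently
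$$
|\det L(z,\theta+i\zeta)|\,\geq\,\det L(z,\theta)\,\geq\,\lambda(z,\theta)^m\,.
$$
\item[\bf(F3)] If $A_j\in W^{1,\infty}$, then $\mc C^\infty_0$ is dense in $\{u\in L^2(\R^{1+n}):Lu\in L^2\}$ for the graph norm (Friedrichs' lemma).
\end{itemize}

Given $q>1$, fix a partition of unity $\sum_{j\geq0}\chi_j(\xi)^2=1$ by smooth real functions. We take $\chi_0$ supported in $\{|\xi|\leq q\}$, and $\chi_j(\xi)=\chi(q^{-j}\xi)$ for $j\geq1$, with $\chi$ supported in $\{1/q\leq|\xi|\leq q\}$. If $A_j\in W^{1,\infty}$, then at each fixed time
\begin{equation}\label{est:comm}
\sum_{j\geq0}\bigl\|[L,\chi_j(D)]u\bigr\|^2\,\leq\,C_q\,\|u\|^2\,.
\end{equation}
This is proved in Section 2.3 of \cite{M14} for a dyadic partition, and the argument is the same here. Indeed, $\sum A_k\d_k$ differs from its paradifferential version by a bounded operator on $L^2$. The commutators of the paradifferential operator with the $\chi_j(D)$ are uniformly bounded, and they only involve frequencies with $\lan\xi\ran\sim q^j$ (Chapters 5 and 6 of \cite{M08}).

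\subsection{Systems with an odd potential in one space dimension}

Let $J$ be a diagonal matrix with entries $\pm1$, and let $V(t)$ be a smooth matrix function on $\R$. We consider
\begin{equation}\label{eq:1d}
\d_t\,+\,J\,\d_x\,-\,V(t)\,,\qquad(t,x)\in\R^2\,,
\end{equation}
and we denote by $\Phi(t,s;\xi)$ the propagator, from time $s$ to time $t$, of $y'=(V-i\xi J)\,y$.

\begin{defin}
Let $\alpha\geq0$. The potential $V$ is \emph{$(C_0,\alpha)$-admissible} if it is odd and:
\begin{itemize}
\item[\bf(V1)] $|\Re V(t)|\leq C_0/|t|$ for $t\neq0$;
\item[\bf(V2)] $|\Phi(t,s;0)|\leq C_0\max(t/s,s/t)^\alpha$ for $s,t>0$;
\item[\bf(V3)] $|\Phi(t,s;\xi)|\leq C_0$ for $\xi\neq0$ and $s,t\geq1/|\xi|$.
\end{itemize}
\end{defin}

No bound is imposed on the skew-hermitian part of $V$. All our examples rest on the next result.

\begin{prop}\label{p:tilt}
Let $V$ be $(C_0,\alpha)$-admissible, with $\alpha\leq\alpha_0<1/2$, and let $0<|c|\leq1/2$. Then \eqref{eq:1d} satisfies $(E_{t-cx})$ with $\g_0=0$. The constant depends only on $C_0$, $\alpha_0$ and an upper bound for $|c|^{-\alpha}$.
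\end{prop}

We first show that the amplification which takes place before $t=0$ is undone afterwards.

\begin{lemma}\label{l:echo}
Set $\varpi(r)=\max(1,|r|^{-\alpha})$. Under the hypotheses of Proposition \ref{p:tilt}, for all nonzero $t$, $s$, $\xi$,
\begin{equation}\label{est:echo}
|\Phi(t,s;\xi)|\,\leq\,C(C_0,\alpha_0)\,\varpi(t\xi)\,\varpi(s\xi)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=1/|\xi|$. It suffices to prove that $|\Phi(t,T;\xi)^{\pm1}|\leq C\varpi(t\xi)$. For $t\geq T$ this is (V3).

Let $Y(t)=\Phi(t,T;0)$. As $V$ is odd, $Y(-t)$ and $Y(t)$ solve the same equation, and they agree at $t=0$. So $Y$ is even, and (V2) gives $|Y(t)^{\pm1}|\leq C_0|t\xi|^{-\alpha}$ for $|t|\leq T$. Write $\Phi(t,T;\xi)=Y(t)Z(t)$. Then
$$
Z'=-i\xi\,Y^{-1}JY\,Z\,,\qquad Z(T)=I\,,\qquad\int_{-T}^T|\xi|\,|Y^{-1}|\,|Y|\,dt\leq\frac{2C_0^2}{1-2\alpha_0}\,.
$$
Hence $Z^{\pm1}$ is bounded, which settles the case $|t|\leq T$. For $t\leq-T$, we pass through the time $-T$ and use $\Phi(t,-T;\xi)=\Phi(-t,T;-\xi)$ together with (V3).
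\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tilt}]
Take $cx$ as the new space variable. The operator becomes $\d_t+cJ\d_x-V$, and the time function becomes $\phi=t-x$. The solution operator $U(t,s)$ is the Fourier multiplier with symbol $\Phi(t,s;c\xi)$. This symbol still satisfies \eqref{est:echo}, because $\varpi(cr)\leq|c|^{-\alpha}\varpi(r)$.

For a smooth solution $u\in\mc C(\R;L^2)$ of the homogeneous equation, set
$$
\mc N(u)^2\,=\,\frac1{2\pi}\int\bigl|\widehat u(1/|\xi|,\xi)\bigr|^2\,d\xi\,,\qquad\text{where}\quad\widehat u(t,\xi)=\Phi(t,0;c\xi)\,\widehat u(0,\xi)\,.
$$

\emph{Step 1: $\|u\|_{\phi=0}\leq C\,\mc N(u)$.} In this step we use only (V1) and \eqref{est:echo}. We treat the half-line $t=x>0$. The other half is obtained by changing the signs of all the times and intervals below.

For $t>0$, (V1) gives
$$
\d_t\bigl(t^{-2C_0}|u|^2\bigr)+c\,\d_x\bigl(t^{-2C_0}Ju\cdot u\bigr)\leq0\,.
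$$
Integrate over the triangle with vertices $(t,x)=(T,T)$, $(T,3T)$, $(2T,2T)$. Since $I\pm cJ\geq1/2$, we get
$\int_T^{2T}|u(x,x)|^2dx\leq C\int_T^{3T}|u(T,x)|^2dx$. With $I_j=[2^j,3\cdot2^j]$, it is therefore enough to show that
\begin{equation}\label{est:whitney}
\sum_{j\in\Z}\|u(2^j)\|^2_{L^2(I_j)}\,\leq\,C\,\mc N(u)^2\,.
\end{equation}

Let $\sum_{k\in\Z}\varphi(2^k\xi)=1$ for $\xi\neq0$, with $\varphi\in\mc C_0^\infty(\R\setminus\{0\})$, and let $\widetilde\varphi\in\mc C_0^\infty(\R\setminus\{0\})$ be equal to $1$ on the support of $\varphi$. Put
$$
f_k=\varphi(2^kD)\,u(2^k)\,,\qquad T_{jk}=\widetilde\varphi(2^kD)\,U(2^j,2^k)\,.
$$
Then $u(2^j)=\sum_kT_{jk}f_k$, and $\sum_k\|f_k\|^2\leq C\mc N(u)^2$ by \eqref{est:echo}.

For $k\geq j$, \eqref{est:echo} and Bernstein's inequality give
$$
\|T_{jk}f_k\|_{L^2(I_j)}\,\leq\,C\,2^{-(k-j)(1/2-\alpha_0)}\,\|f_k\|\,.
$$

For $k<j$, the $T_{jk}$ are uniformly bounded, and their frequency supports have bounded overlap in $k$. With $E_j=[2^{j-2},2^{j+2}]$, this yields
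$$
\sum_j\Bigl\|\sum_{k<j}T_{jk}\bigl(\mathbf 1_{E_j}f_k\bigr)\Bigr\|^2\,\leq\,C\sum_{j,k}\|f_k\|^2_{L^2(E_j)}\,\leq\,C\sum_k\|f_k\|^2\,.
$$
It remains to consider $U(2^j,2^k)(\mathbf 1_{\R\setminus E_j}f_k)$. By (V1), its norm is at most $2^{C_0(j-k)}\|f_k\|$. As the speed of propagation is at most $1/2$, its support lies at distance at least $2^{j-2}$ from $I_j$. The kernel of $\widetilde\varphi(2^kD)$ decays rapidly at the scale $2^k$, so
$$
\bigl\|T_{jk}\bigl(\mathbf 1_{\R\setminus E_j}f_k\bigr)\bigr\|_{L^2(I_j)}\,\leq\,C\,2^{-(j-k)}\,\|f_k\|\,.
$$
Young's inequality on $\Z$ now gives \eqref{est:whitney}.

\emph{Step 2: if $u(0)\in\mc C_0^\infty$, then $\mc N(u)\leq C\,\|u\|_{\phi=0}$.} The adjoint equation $\d_tv+cJ\d_xv+V^*v=0$ has propagator $\Phi(s,t;c\xi)^*$, so Step 1 applies to it. For $R>1$, let $v$ be its solution such that
$$
\widehat v(1/|\xi|,\xi)=\mathbf 1_{\{1/R\leq|\xi|\leq R\}}\;\widehat u(1/|\xi|,\xi)\,.
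$$
It is smooth. The product $\widehat u\cdot\widehat v$ does not depend on $t$, and $\d_t(u\cdot v)+c\,\d_x(Ju\cdot v)=0$. Moreover, $u$ has compact support in the region between the lines $t=0$ and $t=x$. Hence
$$
\mc N(v)^2=\int(u\cdot v)(0,x)\,dx=\int\bigl((I-cJ)u\cdot v\bigr)(x,x)\,dx\leq C\,\|u\|_{\phi=0}\,\mc N(v)\,.
$$
We conclude by letting $R\to+\infty$.

\emph{Step 3.} Translations in $x$ preserve the equation and $\mc N$, and they permute the lines $\phi=s$. So $\|u\|_{\phi=s}$ is comparable to $\mc N(u)$, uniformly in $s$, whenever $u(0)\in\mc C^\infty_0$. The system is symmetric hyperbolic with respect to $\phi$, with speed at most $1/2$. Thus any datum in $\mc C_0^\infty$ on a line $\phi=s$ generates a solution of this kind. The evolution from one such line to another is therefore uniformly bounded, and Duhamel's formula gives $(E_\phi)$.
\end{proof}

\section{The weighted estimate}\label{s:inv}

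In this section $A_j\in W^{1,\infty}$ and $(W_t)$ holds. By (F1), $L$ is hyperbolic.

\subsection{A viscous approximation}

For $0<\veps\leq1$, let $L_\veps=L-\veps\Delta$, with domain $\mc D=\{u\in L^2(\R^{1+n}):\d_tu,\,\Delta u\in L^2\}$.

\begin{lemma}\label{l:visc}
There is $\g_1\geq1$, independent of $\veps$, such that $L_\veps+\g:\mc D\to L^2$ is invertible for all complex $\g$ with $\Re\g\geq\g_1$, and $\|(L_\veps+\g)^{-1}\|_{L^2\to L^2}\leq2K/\Re\g$.
\end{lemma}

\begin{proof}
We first prove the a priori bound. Conjugating by $e^{it\,{\rm Im}\,\g}$, we may assume that $\g$ is real. Choose $q>1$ with $K(q^2-1)\leq1$. For $u\in\mc D$, set $f=(L_\veps+\g)u$, $u_j=\chi_j(D)u$ and $d_j=\veps q^{2j}$. Then
$$
(L+\g+d_j)u_j\,=\,\chi_j(D)f+[L,\chi_j(D)]u+(d_j+\veps\Delta)u_j\,.
$$
The norm of the last term is at most $d_j\|u_j\|/K$ if $j\geq1$, and at most $q^2\|u_0\|$ if $j=0$. Apply $(W_t)$ with the parameter $\g+d_j$, and absorb the last term when $j\geq1$. Summing the squares and using \eqref{est:comm}, we find $\g\|u\|\leq K\|f\|+C\|u\|$. This gives the bound for $\g\geq\g_1:=\max(1,\g_0,2C)$.

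For real $\g>0$, the operator $\nabla(\d_t-\veps\Delta+\g)^{-1}$ has norm at most $(\veps\g)^{-1/2}$. So $L_\veps+\g$ is invertible when $\g$ is very large. The norm of a resolvent blows up near the spectrum. By the a priori bound and connectedness, invertibility holds on the whole half-plane.
\end{proof}

The viscosity makes the operator elliptic after conjugation by a weight of size $1/\veps$. Only hyperbolicity is needed for this.

\begin{lemma}\label{l:ell}
Let $\psi\in\mc C^\infty_b$ and $\delta>0$ satisfy $\lambda(z,d\psi(z))\geq-\delta$, and set $\phi=\psi+2\delta t$. Fix $\g$, and fix $c>0$ such that $c|\nabla\psi|^2\leq\delta/2$. Then, for $\veps$ small enough and $u\in\mc D$,
$$
\|u\|\,\leq\,C\,\veps\,\bigl\|e^{-c\phi/\veps}(L_\veps+\g)\,e^{c\phi/\veps}u\bigr\|\,.
$$
\end{lemma}

\begin{proof}
Multiply the conjugated operator by $\veps$, and set $z=\veps z'$. Up to a term of order $0$ and size $O(\veps)$, we obtain the differential operator with symbol $p(\veps z',\zeta)$, where
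$$
p(z,\zeta)=L(z,i\zeta+c\,d\phi)+\bigl(|\xi|^2-2ic\,\xi\cdot\nabla\psi-c^2|\nabla\psi|^2\bigr)I\,.
$$
This matrix has the form $L(z,\theta+i\zeta')$, with $\zeta'$ real and $\lambda(z,\theta)\geq c\delta/2$. By (F2), $|\det p|\geq(c\delta/2)^m$. For large $\zeta$, the scalar part $i\tau+|\xi|^2$ dominates. Hence $|p(z,\zeta)^{-1}|\leq C(1+|\tau|+|\xi|^2)^{-1}$, uniformly in $z$.

In the variables $z'$, each operator with frozen coefficients therefore controls $\|u\|+\|\nabla u\|$. We glue these estimates by a quadratic partition of unity at the scale $\veps^{-1/2}$. The coefficients of $\d_t$ and $\Delta$ are constant. So the commutators and the errors due to freezing are $O(\veps^{1/2})(\|u\|+\|\nabla u\|)$, and they can be absorbed.
\end{proof}

\subsection{Change of weight: proof of Theorem \ref{t:inv}}

Let $\psi$, $\delta$, $\phi$, $c$ be as in Lemma \ref{l:ell}, and let $\g\geq\g_1$. Since $\psi$ is bounded, Lemma \ref{l:visc} shows that
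$$
\mc R(s)\,=\,e^{-s\psi}\,(L_\veps+\g+2\delta s)^{-1}\,e^{s\psi}
$$
is a bounded holomorphic family of operators on $L^2$ in the strip $0\leq\Re s\leq c/\veps$. It is the inverse of $e^{-s\phi}(L_\veps+\g)e^{s\phi}$, so its norm depends only on $\Re s$. This norm is at most $2K/\g$ on the left edge of the strip, and at most $C\veps$ on the right edge. For small $\veps$, the three lines theorem gives $\|\mc R(1)\|\leq2K/\g$. Letting $\veps\to0$ for a fixed test function, we obtain \eqref{est:causal} with $\psi+2\delta t$ in place of $\psi$.

Now let $\psi$ be causal and $u\in\mc C^\infty_0$. The truncation $\max(-R,\min(\psi,R))$ is causal, so we may assume that $\psi$ is bounded. Let $\psi_r\in\mc C^\infty_b$ be its mollifications by a nonnegative kernel. The function $\lambda$ is concave in $\zeta$, and uniformly continuous in $z$ for bounded $\zeta$. Hence $\lambda(z,d\psi_r(z))\geq-\delta_r$, with $0<\delta_r\to0$. We apply the previous step to $\psi_r$ and let $r\to0$. This proves \eqref{est:causal}. For a time function $\phi$, the estimate $(W_\phi)$ follows by writing $\g\phi=\g\delta t+\g(\phi-\delta t)$.

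As for (ii), a weak limit of $(L_\veps+\g)^{-1}(e^{-\g t}f)$, multiplied by $e^{\g t}$, is a solution. By (F3), when $\psi$ is bounded, \eqref{est:causal} holds for all $u$ such that $u$ and $Lu$ belong to $e^{\g t}L^2$. This gives uniqueness. If $f=0$ on $\{\psi<0\}$, apply \eqref{est:causal} to the causal function $s\max(-1,\min(\psi,0))$, with $s>0$. The right-hand side does not depend on $s$. Letting $s\to+\infty$, we see that $u=0$ on $\{\psi<0\}$. \qed

\subsection{Traces and Cauchy data: proof of Theorem \ref{t:quarter}}

In the coordinates $(\phi,x)$, the coefficient of $\d_\phi$ is $L(z,d\phi)$. This matrix and its inverse belong to $W^{1,\infty}$. After dividing by it, Theorem \ref{t:inv} reduces the proof to the case $\phi=t$.

Taking $\psi=s\max(t,0)$ in \eqref{est:causal} and letting $s\to+\infty$, we get
\begin{equation}\label{est:past}
\g\,\|e^{-\g t}v\|_{L^2(\{t<0\})}\,\leq\,2K\,\|e^{-\g t}Lv\|_{L^2(\{t<0\})}\,.
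\end{equation}
This holds for all $v\in H^1(\R^{1+n})$ with compact support in $t$.

\emph{Step 1: decay near the surface.} We use the hole-filling argument of \cite{Wid}. For such a $v$, set
$$
\mc I(r)=\int_{-r}^0\|v(t)\|^2dt\,,\qquad\mc F=\int_{-2}^0\|Lv(t)\|^2dt\,.
$$
Let $r\leq1/\g_1$. Apply \eqref{est:past}, with $\g=1/r$, to the product of $v$ and a cut-off which is $0$ for $t\leq-2r$ and $1$ for $t\geq-r$. We obtain $\mc I(r)\leq C_1\bigl(\mc I(2r)-\mc I(r)\bigr)+C_1r^2\mc F$. Choose $\kappa\in\,]0,1[\,$ such that $C_1/(1+C_1)\leq2^{-\kappa}$. Then
$$
r^{-\kappa}\,\mc I(r)\,\leq\,(2r)^{-\kappa}\,\mc I(2r)+r^{2-\kappa}\mc F\,,
$$
and by iteration
\begin{equation}\label{est:morrey}
\mc I(r)\,\leq\,C\,r^\kappa\,\bigl(\mc I(2)+\mc F\bigr)\qquad\text{for }\ 0<r\leq1\,.
\end{equation}

\emph{Step 2: freezing the coefficients.} Let $u\in\mc C_0^\infty$, $v=\chi_j(D)u$ and $r=q^{-j/2}$. Take a partition $\sum_k\theta_k(x)^2=1$ at the scale $r$. Let $L_k$ be the operator $L$ frozen at $t=0$ and at a point of the support of $\theta_k$. By (F1) and Plancherel's theorem, for $-r\leq t\leq0$,
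$$
\|\theta_kv(0)\|\,\leq\,C\,\|\theta_kv(t)\|+C\int_{-r}^0\|L_k(\theta_kv)(s)\|\,ds\,.
$$
On this time interval, $|L_k(\theta_kv)|\leq|\theta_kLv|+Cr|\theta_k\nabla v|+C|\nabla\theta_k||v|$. We square, average in $t$ and sum over $k$. Since $\|\nabla v(t)\|\leq Cr^{-2}\|v(t)\|$, we find
$$
\|v(0)\|^2\,\leq\,C\,r^{-1}\,\mc I(r)+C\,r\,\mc F\,\leq\,C\,r^{\kappa-1}\bigl(\mc I(2)+\mc F\bigr),
$$
where the second inequality comes from \eqref{est:morrey}. Set $\sigma=(1-\kappa)/4$, so that $r^{\kappa-1}=q^{2\sigma j}$. Summing over $j$ with the help of \eqref{est:comm} gives
\begin{equation}\label{est:trace}
\|u(0)\|^2_{H^{-\sigma}}\,\leq\,C\int_{-2}^0\bigl(\|u(t)\|^2+\|Lu(t)\|^2\bigr)\,dt\,.
\end{equation}
Together with (F3), this proves (i).

\emph{Step 3: duality.} Given $v\in\mc C_0^\infty$, solve $(L+\g)u=v$ by Theorem \ref{t:inv}. Then
$$
\|v\|^2=\bigl(u,(L^*+\g)v\bigr)_{L^2}\leq\frac{2K}{\g}\,\|v\|\,\|(L^*+\g)v\|\,.
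$$
So $L^*$ satisfies the weighted estimate with time reversed. Up to a bounded term of order $0$, it is then an operator of the kind just studied. Increase $\sigma<1/4$ if necessary. For $\g$ large, \eqref{est:past} and \eqref{est:trace} give
$$
\|v(0)\|_{H^{-\sigma}}+\|v\|_{L^2(\{t>0\})}\,\leq\,C\,\|(L^*+\g)v\|_{L^2(\{t>0\})}\,.
$$
Hence the linear form
$$
(L^*+\g)v_{|t>0}\;\longmapsto\;(v,e^{-\g t}f)_{L^2(\{t>0\})}+(v(0),u_0)_{L^2}
$$
is bounded for the $L^2(\{t>0\})$ norm. By the Riesz theorem it is represented by a function $e^{-\g t}u$, and $u$ is a solution with the required bound. Finally, a solution with zero data extends by $0$ to a solution on $\R^{1+n}$, which vanishes by Theorem \ref{t:inv}. \qed

\section{The counterexamples}\label{s:ex}

Each of our systems splits into a family of operators of the form \eqref{eq:1d}. The estimate $(E_\phi)$ with $\g_0=0$ is invariant under dilations of $(t,x)$, and it is preserved by uniformly bounded changes of unknown with uniformly bounded inverse. If it holds uniformly over the family, it holds for the full system, by Plancherel's theorem and Minkowski's inequality.

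\subsection{Polynomial coefficients: proof of Theorem \ref{t:poly}}

Take the Fourier transform in $x_3$, with dual variable $\eta\neq0$, and set $n_k=\sqrt{2k|\eta|}$.

For $\eta>0$, the Hermite functions form an orthonormal basis $(e_k)_{k\geq0}$ of $L^2(\R_{x_2})$ such that $ae_k=n_ke_{k-1}$ and $a^*e_k=n_{k+1}e_{k+1}$. We put $e_k=0$ for $k<0$. The system is the orthogonal sum, over $k\geq-1$, of its restrictions to the functions
$$
(v_1e_k,\,v_2e_{k+1},\,v_3e_k)\,,\qquad(p_1e_{k-1},\,p_2e_{k+1},\,p_3e_k)\,,\qquad w\,e_k\,,
$$
whose coefficients depend on $(t,x_1)$. For $\eta<0$, the operators $a$ and $a^*$ exchange their roles (for a suitable choice of signs of the $e_k$), and the same holds with $e_{k-1}$ and $e_{k+1}$ exchanged. In all cases $J=1$ on $v$ and $J=-1$ on $(p,w)$.

\emph{The regular sectors.} If $k=-1$, or if $k=0$ and $\eta<0$, the term $Fw$ is absent. The potential is then odd and skew-hermitian, hence $(1,0)$-admissible. If $k\geq1$, then $M$ and $F$ become
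$$
M=\begin{pmatrix}n'&n&0\\0&t^2\eta&n\\0&n&-t^2\eta\end{pmatrix},\qquad F=\begin{pmatrix}0\\n\\0\end{pmatrix},\qquad\{n,n'\}=\{n_k,n_{k+1}\}\,.
$$
We have $F=MX$, where
$$
X(t)=\frac1{1+y^2}\,\Bigl(-\frac n{n'}\,y,\ y,\ 1\Bigr)^T,\qquad y=\frac{t^2\eta}n\,.
$$
Since $n/n'\leq\sqrt2$, the quantities $|X|$, $|tX'|$ and $\int|X'|\,dt$ are bounded uniformly in $k$ and $\eta$. In the unknowns $(v,p+Xw,w)$ the potential is odd, and it is skew-hermitian except for the entry $X'$. So it is $(C_0,0)$-admissible, with an absolute constant $C_0$.

\emph{The sector $k=0$, $\eta>0$.} Here $p_1$ is absent, and $F$ is no longer in the range of $M$. Set $(t,x_1)=r\,(s,x)$, with $r=(2/\eta)^{1/4}$. The terms $itM$ and $itF$ become $2isM_0$ and $2isF_0$, where
$$
M_0=\begin{pmatrix}1&0\\s^2&1\\1&-s^2\end{pmatrix},\qquad F_0=\begin{pmatrix}0\\1\\0\end{pmatrix}.
$$
The rescaled system does not depend on $\eta$. The kernel of $M_0^*$ is spanned by $\mathbf k=(s^4+1,-s^2,-1)^T$, and $|\mathbf k|^2=(s^4+1)(s^4+2)$. A direct computation gives
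$$
F_0=M_0X-\frac{s^2}{|\mathbf k|^2}\,\mathbf k\,,\qquad X=\Bigl(\frac{s^2}{s^4+2},\ \frac1{s^4+1}\Bigr)^T.
$$
Put $\widetilde p=p+Xw$ and $Q=2is^3\,\mathbf k/|\mathbf k|^2$. After Fourier transform in $x$, the equations are
\begin{equation}\label{eq:ground}
v'=-i\xi v-2isM_0\widetilde p+Qw\,,\qquad\widetilde p\,'=i\xi\widetilde p-2isM_0^*v+X'w\,,\qquad w'=i\xi w\,.
\end{equation}
The potential is odd, and $|Q|\leq C\lan s\ran^{-1}$, $|Q'|+|X'|\leq C\lan s\ran^{-2}$. This gives (V1). Moreover $|w|$ is constant, and the derivative of $|(v,\widetilde p)|$ is at most $(|Q|+|X'|)|w|$ in absolute value. So the propagator grows at most logarithmically, and (V2) holds with $\alpha=1/4$.

To prove (V3), replace $v$ by $v-Qw/(2i\xi)$. This change is uniformly bounded for $s\geq1/|\xi|$. Since $M_0^*Q=0$, its only effect on \eqref{eq:ground} is to replace $Q$ by $-Q'/(2i\xi)$. The $L^1$ norm of this function on $[1/|\xi|,+\infty[\,$ is uniformly bounded, and (V3) follows.

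Proposition \ref{p:tilt} thus applies uniformly to all the sectors, and $(E_{t-cx_1})$ is proved.

\emph{Failure of $(E_t)$.} Solve \eqref{eq:ground} with $\xi=0$, $w=1$ and $(v,\widetilde p)(0)=0$. The unit vector $\mathbf e=\mathbf k/|\mathbf k|$ satisfies $|\mathbf e'|\leq C\lan s\ran^{-3}$, and $|v|\leq C\log(2+s)$. Moreover
$$
(v\cdot\mathbf e)'\,=\,2is^3/|\mathbf k|+v\cdot\mathbf e'\,.
$$
Hence $v\cdot\mathbf e=2i\log s+O(1)$ as $s\to+\infty$. The time $t=1$ corresponds to $s=(\eta/2)^{1/4}$. Superpose solutions in this sector, with frequencies in $(x_1,x_3)$ close to $(0,\eta)$. For large $\eta$ we obtain solutions of $Lu=0$, in the Schwartz class with respect to $x$, such that $\|u(1)\|\geq C^{-1}(\log\eta)\,\|u(0)\|>0$. As the coefficients are polynomials, $(E_t)$ would extend to such functions by truncation. So it fails. \qed

\subsection{An oscillating coefficient}\label{ss:osc}

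A triangular coupling only produces logarithmic growth. We now construct a $4\times4$ coefficient which produces growth like a power. Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, with $\tau_3=\diag(1,-1)$ and $\tau_1\tau_2=i\tau_3$. From now on $J=\diag(I_2,-I_2)$.

\subsubsection{A pulse}

Fix real functions $g,h\in\mc C_0^\infty(\,]0,1[\,)$ such that $g\not\equiv0$, $\int h=0$, and $h=1$ on an interval containing the support of $g$. Extend them with period $1$. For an integer $N\geq1$ and $0\leq y\leq1$, set
$$
g_N(y)=\frac{g(Ny)}N\,,\qquad\Pi_N(y)=N\,h(Ny)\;e^{g_N(y)\tau_3}\,\tau_1\,e^{-g_N(y)\tau_3}\,.
$$
For $\mu\in\R$, let $\Theta(y)$ solve $\Theta'=-i\mu\,\Pi_N\Theta$, $\Theta(0)=I$, and put $\Theta_\mu=\Theta(1)$. As $\Pi_N$ is traceless, $\det\Theta_\mu=1$.

\begin{lemma}\label{l:pulse}
Uniformly in $N$, $\mu$ and $y$, we have
$$
|\Theta(y)^{\pm1}|\leq C\,,\qquad|\Theta_\mu-I|\leq C\lan\mu\ran^{-1}\,,\qquad|\Theta_\mu^*\Theta_\mu-I|\leq C\lan\mu\ran^{-2}\,.
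$$
Moreover, there is $\mu_0\neq0$ such that $\tr\Theta_{\mu_0}$ tends to a real number greater than $2$ as $N\to+\infty$.
\end{lemma}

\begin{proof}
As a function of $\vartheta=Ny\in[0,N]$, the matrix $W=e^{-g_N\tau_3}\Theta$ solves the periodic equation
$$
W'\,=\,\bigl(-i\mu h\,\tau_1-N^{-1}g'\,\tau_3\bigr)\,W\,.
$$
This gives the first bound, and also $\Theta_\mu=W(1)^N$.

Let $H(\vartheta)=\int_0^\vartheta h$ and $Z=e^{i\mu H\tau_1}W$. Then $Z(1)=W(1)$, and $Z'=N^{-1}RZ$ with
$$
R\,=\,-g'\,\bigl(\cos(2\mu H)\,\tau_3+\sin(2\mu H)\,\tau_2\bigr).
$$
On the support of $g$, the function $H(\vartheta)-\vartheta$ is constant. So $\int_0^\vartheta R=O(\lan\mu\ran^{-1})$ on $[0,1]$, and an integration by parts gives $W(1)=I+O(N^{-1}\lan\mu\ran^{-1})$. The second bound follows.

We also have $W(1)=I+N^{-1}Y_\mu+O(N^{-2})$, where $Y_\mu=\int_0^1R$. Hence $\Theta_\mu\to e^{Y_\mu}$ as $N\to+\infty$. The matrix $Y_\mu$ is hermitian and traceless, and it vanishes only if $\int_0^1g'(\vartheta)e^{2i\mu\vartheta}d\vartheta=0$. Choose $\mu_0\neq0$ with $Y_{\mu_0}\neq0$. Then $\tr e^{Y_{\mu_0}}>2$.

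It remains to prove the third bound for large $|\mu|$. Set
$$
\Lambda\,=\,I-\frac{g'}{N\mu}\,\tau_2+\frac{g''}{2N\mu^2}\,\tau_3\,.
$$
Using that $h=1$ on the support of $g$, we compute
$$
(W^*\Lambda W)'\,=\,W^*\Bigl(\frac{g'''}{2N\mu^2}\,\tau_3-\frac{g'g''}{N^2\mu^2}\,I\Bigr)W\,.
$$
Therefore $W(1)^*W(1)=I+O(N^{-1}\mu^{-2})$. It follows that $|\Theta_\mu^{\pm1}|\leq1+C\mu^{-2}$, which is the third bound.
\end{proof}

\subsubsection{The coefficient and its potential}

Fix a real $b\in\mc C^\infty_0(\,]0,1[\,)$ with $\int b=4$. For an invertible $2\times2$ matrix $\Theta$, put
$$
\mc E(\Theta)=\begin{pmatrix}0&\Theta^{-1}\\\Theta&0\end{pmatrix}.
$$
Extend $b$ and $\Pi_N$ by $0$ outside $[0,1]$. Let $\mc B_0$ and $\mc B_1$ be the $4$-periodic functions given on $[0,4]$ by
$$
\mc B_0(y)=\diag\bigl(\Pi_N(y-1)-\Pi_N(4-y)\,,\,0\bigr)\,,\qquad\mc B_1(y)=\bigl(b(y)-b(y-2)\bigr)\,\mc E(I)\,.
$$
In each period we couple the two directions of propagation, apply the pulse, couple them with the opposite sign, and undo the pulse. For $\veps>0$, define
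\begin{equation}\label{def:B}
\mc B(t)\,=\,\mc B_{N,\veps}(t)\,=\,\frac{{\rm sgn}\,t}{2\sqrt{|t|}}\;\mc B_0\bigl(\sqrt{|t|}\bigr)+\frac\veps t\;\mc B_1\bigl(\sqrt{|t|}\bigr).
\end{equation}
This function is odd, vanishes near $0$ and belongs to $\mc C^\infty_b$. Also, $t\mc B'(t)$ is bounded, and $|\mc B|\leq C(N+\veps)$.

Let $\widetilde g_N$ be the $4$-periodic function equal to $g_N(y-1)$ on $[1,2]$, to $g_N(4-y)$ on $[3,4]$, and to $0$ elsewhere in $[0,4]$. The supports of $\widetilde g_N$ and $\mc B_1$ are disjoint. So the diagonal matrix
$$
S_N(t)=\diag\bigl(e^{-2\widetilde g_N(\sqrt{|t|})\,\tau_3},\,I_2\bigr)
$$
symmetrizes both $J$ and $\mc B(t)$. It satisfies
\begin{equation}\label{est:S}
|S_N-I|\leq C/N\,,\qquad|S_N'|+|S_N^{-1}|\leq C\,.
\end{equation}

Now consider the operator $\d_t+J\d_x+i\mu\,\mc B(t)$. Let $\mc G'=-i\mu\,\mc B_0\,\mc G$, $\mc G(0)=I$. The function $\mc G$ is $4$-periodic, and it equals $I$ on $[0,1]$ and $\diag(\Theta_\mu,I_2)$ on $[2,3]$. The matrix $G(t)=\mc G(\sqrt{|t|})$ is smooth and commutes with $J$, and $G^{\pm1}$ is uniformly bounded. We have
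\begin{equation}\label{eq:gauge}
G^{-1}\bigl(\d_t+J\d_x+i\mu\,\mc B\bigr)\,G\,=\,\d_t+J\d_x-V\,,\qquad V(t)=\frac\veps t\;\mc V\bigl(\sqrt{|t|}\bigr),
\end{equation}
where $\mc V$ is $4$-periodic and, on $[0,4]$,
$$
\mc V(y)=i\mu\,\bigl(b(y-2)\,\mc E(\Theta_\mu)-b(y)\,\mc E(I)\bigr).
$$

The mean value of $\mc V$ is $\mc M=i\mu\,(\mc E(\Theta_\mu)-\mc E(I))$. It anticommutes with $J$. By Lemma \ref{l:pulse} and the identity $\Theta_\mu+\Theta_\mu^{-1}=(\tr\Theta_\mu)I$,
\begin{equation}\label{est:V}
|\mc V|\leq C\lan\mu\ran\,,\qquad|\Re\mc V|\leq C\lan\mu\ran^{-1}\,,\qquad|\mc M|\leq C\,,\qquad\mc M^2=\mu^2\,(\tr\Theta_\mu-2)\,I\,.
\end{equation}
Let $\beta_N(\mu)\geq0$ be the largest real part of an eigenvalue of $\mc M$. It is continuous in $\mu$, and it is bounded by a constant $\beta^*$ independent of $N$ and $\mu$. By Lemma \ref{l:pulse}, there are $\beta_0>0$ and $N_0$ such that
\begin{equation}\label{est:beta}
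\beta_N(\mu_0)\geq\beta_0\qquad\text{for all }\ N\geq N_0\,.
\end{equation}

\begin{lemma}\label{l:av}
Fix $\veps^*,\delta>0$. There are $C_0,c_0>0$ such that, for all $N$, $\mu$ and $0<\veps\leq\veps^*$:
\begin{itemize}
\item[(i)] the potential $V$ in \eqref{eq:gauge} is $(C_0,\alpha)$-admissible, with $\alpha=\veps\,(\beta_N(\mu)+\delta)$;
\item[(ii)] if $|\mu|\leq1/\delta$ and $\beta_N(\mu)\geq\delta$, then $|\Phi(t,0;\xi)|\geq c_0\,t^{\veps\beta_N(\mu)}$ whenever $t\geq1$ and $t|\xi|\leq c_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The potential is odd, and (V1) follows from \eqref{est:V}. Write $\beta=\beta_N(\mu)$ and $V_0(t)=\veps\mc M/t$. Let $t_\mu=C_1\lan\mu\ran^8$, where $C_1$ is a large constant.

\emph{Step 1: small times.} The potential vanishes on a fixed neighborhood of $0$. By \eqref{est:V},
$$
\int_0^{t_\mu}|\Re V|\,dt\,\leq\,C\,\lan\mu\ran^{-1}\log(Ct_\mu)\,\leq\,C\,.
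$$
So $\Phi(t,s;\xi)$ is uniformly bounded for $s,t\in[0,t_\mu]$.

\emph{Step 2: averaging.} For $t\geq1$, set
$$
X(t)=-\int_t^{+\infty}e^{i\xi(r-t)J}\,(V-V_0)(r)\,e^{-i\xi(r-t)J}\,dr\,.
$$
Expand $\mc V-\mc M$ in Fourier series. The sum of the norms of its coefficients is $O(\lan\mu\ran)$. We are led to integrals of $r^{-1}\exp i\bigl(\pm2\xi r+\pi k\sqrt r/2\bigr)$, with $k\in\Z\setminus\{0\}$. On $[T,2T]$, the second derivative of the phase is at least $C^{-1}T^{-3/2}$ in absolute value. By van der Corput's lemma (Chapter VIII of \cite{Stein}), the integral over any subinterval of $[T,2T]$ is $O(T^{-1/4})$, uniformly in $\xi$ and $k$. Hence $X$ is well defined, and $|X(t)|\leq C\lan\mu\ran t^{-1/4}$. We choose $C_1$ so that $|X|\leq1/2$ for $t\geq t_\mu$.

We have $X'+i\xi[J,X]=V-V_0$. So, for $t\geq t_\mu$, the substitution $y=(I+X)\widetilde y$ turns $y'=(V-i\xi J)y$ into
\begin{equation}\label{eq:avg}
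\widetilde y\,'=(V_0-i\xi J+R)\,\widetilde y\,,\qquad R=(I+X)^{-1}(VX-XV_0)\,,
\end{equation}
and
\begin{equation}\label{est:R}
\int_t^{+\infty}|R|\,\leq\,C\,\lan\mu\ran^2\,t^{-1/4}\,\leq\,C\,.
\end{equation}
By Gronwall's lemma, bounds of the form (V2) or (V3) persist under a perturbation with bounded $L^1$ norm. In view of Step 1, it is enough to prove them for $V_0$.

\emph{Step 3: the averaged potential.} For $\xi=0$, the propagator of $V_0$ is $(t/s)^{\veps\mc M}$. The matrix $\mc M$ is bounded and its square is scalar. Hence, for real $r$,
$$
|e^{r\mc M}|\,\leq\,C\,(1+|r|)\,e^{\beta|r|}\,\leq\,C_\delta\,e^{(\beta+\delta)|r|}\,.
$$
This proves (V2).

For $\xi\neq0$, set $X_1=JV_0/(2i\xi)$, so that $i\xi[J,X_1]=V_0$. We have $|X_1|\leq1/2$ for $t\geq C_2/|\xi|$. There, the change of unknown $I+X_1$ replaces $V_0$ by
$$
(I+X_1)^{-1}(V_0X_1-X_1')\,=\,O\bigl(|\xi|^{-1}t^{-2}\bigr),
$$
which has a uniformly bounded $L^1$ norm. The same is true of $V_0$ on $[1/|\xi|,C_2/|\xi|]$. This proves (V3), and (i) follows.

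\emph{Step 4: the lower bound.} Under the hypotheses of (ii), the eigenvalues of $\mc M$ have modulus at least $\delta$. So $e^{\beta r}\leq|e^{r\mc M}|\leq C_3e^{\beta r}$ for $r\geq0$. Let $\Psi$ be the propagator of \eqref{eq:avg}, let $t\geq t_1\geq t_\mu$, and set $\varrho=\int_{t_1}^t(|R|+|\xi|)$. Duhamel's formula and Gronwall's lemma give
$$
\bigl|\Psi(t,t_1)-(t/t_1)^{\veps\mc M}\bigr|\,\leq\,C_3^2\,\varrho\,e^{C_3\varrho}\,(t/t_1)^{\veps\beta}\,.
$$
Since $\mu$ is bounded, \eqref{est:R} allows us to fix $t_1$ large and $c_0$ small so that $C_3^2\varrho\,e^{C_3\varrho}\leq1/2$ whenever $t|\xi|\leq c_0$. Then $|\Psi(t,t_1)|\geq(t/t_1)^{\veps\beta}/2$. On $[0,t_1]$, the propagator $\Phi$ and its inverse are uniformly bounded. Assertion (ii) follows after decreasing $c_0$.
\end{proof}

\subsection{Optimality of the exponent: proof of Theorem \ref{t:sharp}}

Take $N=N_0$, and let $\overline\beta=\sup_\mu\beta_N(\mu)$, which is positive by \eqref{est:beta}. Choose $\veps$ such that $2\sigma<\veps\overline\beta<1/2$. Let $\theta\in\mc C_0^\infty(\,]-1,1[\,)$ be real and equal to $1$ near $0$. We set
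$$
L=\d_t+J\,\d_1+A_2\,\d_2\,,\qquad A_2(t,x_3)=\theta(x_3)\,x_3\,\mc B(t/x_3)\quad\text{for }x_3>0\,,
$$
and $A_2=0$ for $x_3\leq0$. As $\mc B$, $\mc B'$ and $t\mc B'$ are bounded, $A_2\in W^{1,\infty}$. The system is symmetrizable at each point, hence hyperbolic, and $t-cx_1$ is a time function for $|c|<1$.

Fix $x_3>0$, take the Fourier transform in $x_2$, with dual variable $\eta$, and divide $(t,x_1)$ by $x_3$. We obtain the operator $\d_t+J\d_x+i\mu\mc B$, with $\mu=\theta(x_3)\,x_3^2\,\eta$. By Lemma \ref{l:av}(i) with a small $\delta$, Proposition \ref{p:tilt} applies uniformly in $\mu$. For $x_3\leq0$ the potential is $0$. This proves (i).

For a.e. value of $x_3$ and of the frequencies $(\xi,\eta)$ dual to $(x_1,x_2)$, an $L^2$ solution solves an ordinary differential equation in $t$. So it is determined by its datum. If (ii) were false, the closed graph theorem would give
\begin{equation}\label{est:false}
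\|u\|_{L^2(]0,1[\times\R^3)}\,\leq\,C\,\|u_0\|_{H^\sigma}\,.
\end{equation}

Choose $\mu_1$ and $\beta_1$ such that $\beta_N(\mu_1)>\beta_1>2\sigma/\veps$. For a vector $e$ of the canonical basis of $\mathbb C^4$, take
$$
\widehat u_0(\xi,\eta,x_3)=\theta\Bigl(\frac\xi d\Bigr)\;\theta\Bigl(\eta-\frac{\mu_1}{r^2}\Bigr)\;\theta\Bigl(\frac{x_3-r}{d\,r}\Bigr)\,e\,,
$$
where $d>0$ is small and fixed, and $r\to0$. Interpolation between $L^2$ and $H^1$ gives $\|u_0\|_{H^\sigma}\leq Cr^{-2\sigma}\|u_0\|$. On the support of $\widehat u_0$, the number $\mu=x_3^2\eta$ is close to $\mu_1$, so $\beta_N(\mu)\geq\beta_1$. The solution is
$$
\widehat u(t)=G(t/x_3)\,\Phi(t/x_3,0;x_3\xi)\,\widehat u_0\,.
$$
By Lemma \ref{l:av}(ii), the matrix in this formula has norm at least $C^{-1}r^{-\veps\beta_1}$ for $1/2\leq t\leq1$. Summing the squares of \eqref{est:false} over the four vectors $e$, we get $r^{-\veps\beta_1}\leq Cr^{-2\sigma}$. This is impossible for small $r$. \qed

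\subsection{A single good direction: proof of Theorem \ref{t:single}}

\emph{The system.} Let $(c_k)_{k\geq1}$ be a dense sequence in $[-1/2,1/2]\setminus\{0\}$. Choose $r_k>0$ such that $\omega(r)\geq2^kr$ for $r\leq r_k$, and integers $N_k\geq\max(N_0,1/\omega(r_k))$. Set
$$
\veps_k=\frac{|c_k|}{2(\beta^*+1)}\,,\qquad\mc B^k=\mc B_{N_k,\veps_k}\,,\qquad P_k=(I-c_kJ)^{1/2}\,.
$$
Take $\theta,\widetilde\theta\in\mc C_0^\infty(\,]1,2[\,)$ with values in $[0,1]$, such that $\theta(3/2)=1$ and $\widetilde\theta=1$ on the support of $\theta$. Define
$$
L^{(1)}=\d_t+J\,\d_1+A_2\,\d_2\,,\qquad A_2=\sum_{k\geq1}\rho_k\;\theta(2^kx_3)\;P_k\,\mc B^k\bigl(2^k(t-c_kx_1)\bigr)\,P_k\,.
$$
The numbers $\rho_k>0$ are chosen so small that $\rho_kN_k\to0$, and that the $k$-th term and its derivatives of order at most $k$ are bounded by $2^{-k}$. Then $A_2\in\mc C^\infty_b$ and $|A_2|\leq1$.

Let $L^{(2)}$ and $L^{(3)}$ be obtained from $L^{(1)}$ by cyclic permutation of $(x_1,x_2,x_3)$. Our system is
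$$
L\,=\,L^{(1)}\oplus L^{(2)}\oplus L^{(3)}\oplus\Bigl(\d_t+2\sum_{j=1}^3\tau_j\,\d_j\Bigr).
$$

\emph{Proof of (i) and (ii).} The matrices $P_k$ and $S_{N_k}$ commute. So a symmetrizer for $L^{(1)}$ is
$$
S\,=\,I+\sum_k\widetilde\theta(2^kx_3)\,\Bigl(S_{N_k}\bigl(2^k(t-c_kx_1)\bigr)-I\Bigr).
$$
The terms of the sum have disjoint supports. By \eqref{est:S}, the variation of the $k$-th term over a distance $r$ is at most $C\min(1/N_k,2^kr)\leq C\omega(r)$. The same holds for $L^{(2)}$ and $L^{(3)}$, and the last block is symmetric. This proves (i).

At $\zeta=(1,-\nu)$, the last block has eigenvalues $1\pm2|\nu|$. Those of the other blocks are at least $1-\sqrt2\,|\nu|$. This proves (ii).

\emph{The estimate $(E_t)$.} It suffices to consider $L^{(1)}$. For fixed $x_3$, at most one term of $A_2$ is nonzero, say the $k$-th. Take the Fourier transform in $x_2$, and set
$$
t'=2^k(t-c_kx_1)\,,\qquad x'=2^k(x_1-c_kt)\,.
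$$
The operator becomes $2^kP_k\bigl(\d_{t'}+J\d_{x'}+i\mu\,\mc B^k(t')\bigr)P_k$ for some $\mu\in\R$, and $t'+c_kx'=2^k(1-c_k^2)\,t$. By Lemma \ref{l:av}(i) with $\delta=1$, the potential is $(C_0,\alpha_k)$-admissible, with $\alpha_k=|c_k|/2\leq1/4$. Since $|c_k|^{-\alpha_k}\leq2$, the constant in Proposition \ref{p:tilt} is independent of $k$ and $\mu$. Thus $(E_t)$ holds.

\emph{The other directions.} Let $0<|\nu|<1/2$. By symmetry we may assume that $\nu_1\neq0$. Suppose that $L^{(1)}$ satisfies $(E_{t-\nu\cdot x})$. This operator contains no $\d_3$, so we can concentrate the test functions at $x_3=3\cdot2^{-k-1}$. Then multiply $(t,x_1)$ by $2^k$, and $x_2$ by $2^k/\rho_k$. We find that the operators
$$
L_k=\d_t+J\,\d_1+P_k\,\mc B^k(t-c_kx_1)\,P_k\,\d_2
$$
satisfy $(E_{\phi_k})$ in $\R^{1+2}$, where $\phi_k=t-\nu_1x_1-\nu_2\rho_kx_2$. The constant $C$ is independent of $k$, and $\g_0$ is replaced by $2^{-k}\g_0$.

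Pass to a subsequence along which $c_k\to\nu_1$, so that $\veps_k\to\veps_\infty>0$. Fix $T\geq1$, $d>0$ and a nonzero $\chi\in\mc C_0^\infty(\R^2)$. Let $G_k$ and $\Phi_k$ correspond to $\mc B^k$ and $\mu=\mu_0$. By \eqref{est:beta} and Lemma \ref{l:av}(ii), there are functions $y_k(t)=\Phi_k(t,0;0)\,y_k(0)$ such that
$$
|y_k(0)|=1\,,\qquad|y_k(T)|\geq c_0\,T^{\veps_k\beta_0}\,.
$$
The potentials are uniformly bounded, so the $y_k$ are uniformly Lipschitz on $[-1,T+1]$. We test the estimate, between $\phi_k=0$ and $\phi_k=T$, on
$$
u_k\,=\,\chi\bigl(d\,x_1\,,\,d\,x_2/N_k\bigr)\;e^{i\mu_0x_2}\;P_k^{-1}\,(G_ky_k)(t-c_kx_1)\,,
$$
which we cut off outside this slab.

Without the factor $\chi$, this function is an exact solution. Since $|\mc B^k|\leq CN_k$, the derivatives falling on $\chi$ produce a factor $O(d)$. On the support of $u_k$, the difference $\phi_k-(t-c_kx_1)$ tends uniformly to $0$, because $c_k\to\nu_1$ and $\rho_kN_k\to0$. Divide the estimate by $N_k^{1/2}/d$ and let $k\to+\infty$. We obtain
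$$
c_0\,T^{\veps_\infty\beta_0}\,\leq\,C+C_T\,d\,,
$$
where $C$ depends on neither $T$ nor $d$, and $C_T$ does not depend on $d$. Letting $d\to0$ and then $T\to+\infty$ gives a contradiction. This proves (iii). \qed

\end{document}
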